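# The second-neighbor law for dynamic epidemics holds to leading order and fails at the next

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galam and Vandewalle conjectured that an epidemic growing among mobile particles percolates like a static one, with the coordination number $q$ replaced by the number $q_2$ of second neighbors. We decide this on the hypercubic lattice in high dimension, where $q_2=2d^2$. We prove that $1/p_c=2d^2-5d+O(1)$ for the dynamic epidemic, whereas $1/p_c=2d^2-4d+O(1)$ for static percolation between second neighbors. The two thresholds are therefore asymptotically equivalent but not equal. The Galam–Mauger formula evaluated at $q_2$ is too large by a factor which diverges with $d$.

keywords: percolation threshold — epidemic model — mobile particles — high dimension

## 1. Introduction

The Galam–Mauger ($GM$) law [1] approximates the percolation threshold of a lattice of dimension $d$ and coordination number $q$ by
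$$p_c^{GM}=p_0\,[(d-1)(q-1)]^{-\alpha}d^{\beta}.\tag{1}$$
For site percolation with $d>6$ the parameters are $\alpha=0.88$, $\beta=2\alpha-1$ and $p_0=2^{\alpha-1}$.

Galam and Vandewalle [2] extended this law to the dynamic epidemic model [3], in which a growing cluster pushes the particles that hinder it. They conjectured that the dynamic model has the percolation properties of the static one after substituting $q_2$ for $q$. Their main evidence was the simulated thresholds $0.44$ and $0.15$ for $d=2,3$, and the exact value $1/z^2$ on the Cayley tree of branching rate $z$ [4].

The other exact results known to us concern chains and trees decorated with loops [5,6], and the related Sokoban walk on the Bethe lattice [7,8]. On $\mathbb Z^d$ we know of no proof even that the dynamic epidemic has a transition. The question is not empty, since simulations indicate that pushing destroys the transition of the Sokoban walk on $\mathbb Z^2$ [9]. For static models, deviations from Eq. (1) have been found numerically with extended neighborhoods [10]. The nearest-neighbor site threshold has a rigorous expansion in $1/d$ [11].

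In this paper we prove that the dynamic epidemic has a transition for every $d\ge2$, and we obtain two terms of its threshold as $d\to\infty$. The first term agrees with the second-neighbor picture. The second refutes the conjecture.

## 2. Epidemic models

Each site of $\mathbb Z^d$ other than the origin is independently vacant with probability $p$, and otherwise holds a mobile particle. The *contact* of a site is its number of neighbors in the cluster. At step 1 the cluster invades the origin. At each later step it invades a uniformly chosen vacancy of positive contact, and it stops if there is none.

After each invasion, the mobile particles adjacent to the new site are examined in uniformly random order. Each one jumps to a neighboring vacancy of smaller contact if there is one. Otherwise it is *pinned* for good. This is the *dynamic epidemic*. Our proofs allow any rule for choosing the next site and the target of a jump, provided that it ignores the sites not yet revealed (see below).

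The description in [2] does not say whether a particle which failed to move is examined again at a later contact. We call the version in which it is the *depinning variant*. The conjecture will fail under both readings.

Distances are $\ell^1$ distances, and $B_r$, $S_r$ denote balls and spheres. The *static model* is site percolation in which $x$ is joined to the $q_2=2d^2$ sites of $S_2(x)$. Its cluster can also be grown one site at a time.

Let $x_t$ be the site invaded at step $t$, and let $\mathcal C_t=\{x_1,\dots,x_t\}$. An initial vacancy is called a *hole* and is named by its initial site $h$. The origin counts as a hole. A jump exchanges a particle and a hole, and $c(h)$ denotes the site at which $h$ is invaded. In the static model $c(h)=h$.

We reveal a site when it enters $B_2(\mathcal C_t)$, keeping only even sites in the static model. For $t\ge2$ the *fresh* sites revealed at step $t$ are
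$$F_t=S_2(x_t)\setminus B_2(\mathcal C_{t-1}).$$
Given the past and $x_t$, they are holes independently with probability $p$. We write $E_t$ for this conditional expectation, and $H_t$ for the set of holes *found* at step $t$. The letters $C,c$ denote positive absolute constants.

**Lemma 1.** *In the dynamic epidemic on any locally finite graph, a hole moves at most once, and never when it has positive contact. The growth stops exactly when every hole found has been invaded.*

*Proof.* By induction, every mobile particle has contact zero between steps. An examined particle thus has contact one and can only jump to contact zero. So a jump takes a hole from contact zero to contact one, and the hole then stays in place.

In particular, no vacancy of contact zero is ever created, and a pinned particle never has such a neighbor. If the growth has stopped, all sites adjacent to the cluster hold pinned particles. Hence no vacancy lies within distance two of the cluster. The converse is clear. ∎

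A related balance between cleared volume and boundary is used heuristically in [9].

The *intermediates* of $w\in S_2(x)$ are the one or two common neighbors of $x$ and $w$. For $x\notin Y$, let $k(x,Y)$ be the number of neighbors of $x$ that lie in $B_1(Y)$.

**Lemma 2.** *With $k=k(x,Y)$,*
$$2d^2-2dk-6\,|Y\cap B_4(x)|\le |S_2(x)\setminus B_2(Y)|\le f(k):=2d^2-2dk+\tfrac12k(k+1).$$
*The function $f$ is nonincreasing on $\{0,\dots,2d\}$.*

*Proof.* A site with an intermediate in $B_1(Y)$ lies in $B_2(Y)$. The other $2d-k$ neighbors of $x$ include at least $d-k$ opposite pairs. So at most $\binom{2d-k+1}{2}-(d-k)=f(k)$ sites remain.

Conversely, let $w\in S_2(x)\cap B_2(y)$. If $1\le|y-x|\le2$, then $w$ has an intermediate in $B_1(y)$, and each neighbor of $x$ is an intermediate of $2d-1$ sites. If $|y-x|\in\{3,4\}$, there are at most six such $w$. ∎

## 3. The thresholds

**Theorem.** *There are absolute constants $A$ and $d_0$ such that the following holds for $d\ge d_0$.*

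*(a) The dynamic epidemic has finite mean size if $1/p\ge 2d^2-5d+A$. It grows forever with positive probability if $1/p\le 2d^2-5d-A$.*

*(b) The same holds for the static model with $4d$ in place of $5d$.*

*(c) The depinning variant has finite mean size if $1/p\ge 2d^2-(4+2/e)d+A$.*

The dynamic epidemic is not known to be monotone in $p$. Its threshold may be defined as the infimum of the unblocked densities or as the supremum of the blocked ones. With either definition,
$$p_c^{\rm dyn}=\frac1{q_2}+\frac5{4d^3}+O(d^{-4}),\qquad p_c^{\rm stat}=\frac1{q_2}+\frac1{d^3}+O(d^{-4}).\tag{2}$$
By (a)–(c), there is an interval of densities in which the static model percolates while both dynamic models are blocked. Moreover, Eq. (1) with $q=q_2$ gives $p_c^{GM}\sim\frac12d^{-1.88}$, so that $p_c^{GM}/p_c^{\rm dyn}\sim d^{0.12}$. These results are compared in Table I.

The coefficients have a simple meaning. By Lemma 2, each neighbor counted by $k$ costs about $2d$ fresh sites. In the dynamic epidemic one such neighbor comes from the parent, one from the grandparent, and on average one half from earlier siblings. In the static model the parent accounts for two, and other relatives are negligible.

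Lemma 1 also gives results in low dimension and on trees.

**Proposition.** *For the dynamic epidemic on $\mathbb Z^d$ with $d\ge2$,*
$$(2d^2-2d+1)^{-1}\le p_c^{\rm dyn}\le p_c^{\rm site}(\mathbb Z^d)<1 .$$
*On the rooted Cayley tree of branching rate $z$, the cluster size has the same law as for static percolation on a tree of branching rate $z^2$ whose root has $z+z^2$ children.*

*Proof.* Each step after the first finds on average at most $pf(1)$ holes and uses one. This gives the lower bound.

Suppose the growth stops. A hole at distance exactly two from the final cluster would have been found, but could not have been invaded, since $|c(h)-h|\le1$. So there is no such hole, and no infinite path of holes starts at the origin. This gives the upper bound.

On the tree, the first step reveals $z+z^2$ sites and every later step reveals $z^2$. By Lemma 1, the two cluster sizes are hitting times of the same random walk. ∎

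Thus on the Cayley tree the substitution is exact for the whole size distribution, and not only for the threshold found in [4].

## 4. The blocked phase

We prove the three statements on finite mean size. Throughout this section $d$ is large and $1/p\ge2d^2-5d$, so that $\lambda_t:=p|F_t|\le2$.

Let $T$ be the minimum of $n$ and the total number of steps, and let $N=ET$. Let $W$ be the number of holes found but not invaded by step $T$. Counting holes gives
$$E\sum_{t=2}^T\lambda_t=N-1+EW-O(1).\tag{3}$$

**Static model.** Write $a,b$ for unit vectors. A site reached by a displacement $a+b$ with $a\ne b$ has $k\ge2$, so it reveals at most $f(2)=2d^2-4d+3$ sites. A site reached by a displacement $2a$ reveals at most $f(1)\le f(2)+2d$. Each step finds on average at most $2dp\le2/d$ sites of the second kind. Hence $N\le C+p(2d^2-4d+C)N$, which bounds $N$ uniformly in $n$ when $A$ is large.

**Dynamic models.** Put $M=\infty$ for the dynamic epidemic and $M=2$ for the depinning variant. At a step $t\ge2$, fix a neighbor $x_t+a_0$ in $\mathcal C_{t-1}$. Call a hole $x_t+a+b\in H_t$ *free* if the axes of $a$ and $b$ are used neither by $a_0$ nor by another hole of $H_t$.

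The intermediates of a fresh hole had contact zero before the step. At least one of them is vacant afterwards, since otherwise a particle would have jumped onto the hole. Choose one such intermediate for each free hole, and call the hole sitting there a *marked child* of $x_t$. The marked children lie along distinct axes, other than that of $a_0$. A hole is marked at most once, because it has just acquired positive contact for the first time.

Consider the $i$-th marked child of $x_t$ to be invaded without further displacement, say at $x$. The following $i+1$ neighbors of $x$ lie in $B_1$ of the cluster:

- the parent $x_t$;
- the site $x+a_0$;
- the sites $x+a'$, for the $i-1$ marked siblings $x_t+a'$ already invaded in place.

So $k\ge i+1$. In the depinning variant a child may be displaced. Its new site then has at least two cluster neighbors, and a third neighbor, the site it left, which is adjacent to the cluster. So $k\ge3$ for such a child.

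Let $\sigma_i=f(1)-f(1+\min(i,M))$. In both models, the first $j$ marked children of $x_t$ to be invaded reveal at most $jf(1)-\sum_{i\le j}\sigma_i$ sites in total. Also $0\le\sigma_i\le\frac32d^2\le1/p$ for $i\le d$. Let $D_t=\sum_{i\le n_t}\sigma_i$, where $n_t\le d$ is the number of marked children of $x_t$. At most $W$ marked children are still waiting at step $T$, so
$$\sum_{t=2}^T|F_t|\le f(1)(T-1)-\sum_{t=2}^TD_t+\frac Wp.\tag{4}$$

All holes of $H_t$ are free unless one of $O(d)$ given sites is a hole, or one of $O(d^3)$ given pairs consists of holes. Conditionally on any such site or pair, $|H_t|$ has bounded moments. Hence $E_t[|H_t|^2;\,n_t\ne|H_t|]=O(1/d)$. Since $\sigma_i=2d\min(i,M)-O(i^2)$,
$$E_tD_t\ge2d\,E_t\sum_{i\le|H_t|}\min(i,M)-C.$$

Up to $O(p)$, the last expectation equals $\lambda_t+\lambda_t^2/2$ if $M=\infty$, and $2\lambda_t-1+e^{-\lambda_t}$ if $M=2$. Both functions are convex and increasing. Their values at $\lambda_t=1$ are $\gamma=3/2$ and $\gamma=1+1/e$ respectively. Bound them below by their tangents at $1$, and note that $E\sum_{t=2}^T(\lambda_t-1)\ge-C$ by Eq. (3). This yields
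$$E\sum_{t=2}^TD_t\ge(2d\gamma-C)(N-1)-Cd.$$

Insert this in Eq. (4), multiply by $p$ and compare with Eq. (3). The terms $EW$ cancel, leaving
$$N-1\le C+p\,\big(2d^2-2d(1+\gamma)+C\big)(N-1).$$
Letting $n\to\infty$ proves the first half of (a), and (c). ∎

## 5. The unblocked phase

We treat the dynamic epidemic and the static model together. Without monotonicity we cannot discard parts of the cluster, so we suppose that the growth stops and study the final cluster. We project it on a plane and show that its densely invaded region can have a boundary only where a martingale has made a large deviation.

Reduction to the plane is classical in high-dimensional percolation [12]. Comparing an epidemic with a branching process until its accumulated density reaches a threshold is an idea used in [13].

### 5.1. Cells

Put $\lambda=2d^2p\ge1$, $K=d^{60}$ and $\nu=d^{40}$. Define
$$\Pi(x)=\Big(\sum_{i\le d/2}x_i,\ \sum_{i>d/2}x_i\Big)\in\mathbb Z^2.$$
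From now on $z$ denotes a point of $\mathbb Z^2$, and also the *cell* $\Pi^{-1}(z)$. We write $t\in z$ when $x_t$ lies in this cell. Let $u(z)$ be the number of such steps, and call $z$ *heavy* if $u(z)>K$.

Let $P$ be the transition operator of the projection of simple random walk. Put $Q=P$ for the dynamic epidemic and $Q=P^2$ for the static model. We write $Q(v)$ for the probability of the displacement $v$.

We condition on the event, of positive probability, that the first $30K$ sites of the staircase $0,\ e_1,\ e_1-e_2,\ 2e_1-e_2,\dots$ are holes. If the growth stops, all these holes are invaded, as in the proof of the Proposition. In the static model every second one is. Some cell within distance two of the origin is then heavy. The conditioning affects only steps in cells within distance three of the origin, where it increases the probability of holes.

We shall use a bounded number of sequences $\xi_t\in[0,L]$, each with its own deterministic $L$ and with $\xi_t$ determined by the first $t$ steps. They are introduced as needed. Call $z$ *good* if all of them satisfy
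$$\Big|\sum_{t\in z}\xi_t-\sum_{t\in z}E_t\xi_t\Big|\le d^{-2}\sum_{t\in z}E_t\xi_t+Ld^3.\tag{5}$$
Except in Lemma 5 we can take $L=d^{10}$, so that $Ld^3\le\nu/d^2$.

For $\epsilon=\pm d^{-2}$, the partial sums of $(\epsilon\xi_t-(\epsilon+\epsilon^2)E_t\xi_t)/L$ over $t\in z$ exponentiate to a supermartingale, because $e^x\le1+x+x^2$ for $|x|\le1$. If Eq. (5) fails, one of these supermartingales ends above $e^d$. Those of different cells change at different steps, so their product is also a supermartingale. Therefore, for any $m$ distinct cells,
$$\Pr(\text{the growth stops and none of the }m\text{ cells is good})\le(Ce^{-d})^m.\tag{6}$$

Sections 5.2–5.4 are deterministic statements on the event that the growth stops. By Lemma 1, $h\mapsto c(h)$ is then a bijection from the holes found onto the cluster, and $|c(h)-h|\le1$.

### 5.2. Spreading

The first lemma is an estimate of Kruskal–Katona type.

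**Lemma 3.** *Let $V$ consist of $m\ge d/3$ unit vectors along distinct axes. If $X\subset\mathbb Z^d$ and $|X|\le d^{61}$, then $|X+V|\ge cd|X|$.*

*Proof.* Suppose $|X+V|\le m|X|/248$ with $X$ nonempty. Consider the bipartite graph joining $x\in X$ to $x+a\in X+V$. It has $m|X|$ edges. Repeatedly delete left vertices of degree less than $m/2$ and right vertices of degree less than $124$. Fewer than $m|X|$ edges are lost, so a nonempty subgraph remains.

From a left vertex, walk $124$ steps in this subgraph along distinct axes. Choose the $62$ rightward steps freely and the leftward steps by a fixed rule. There are at least $(m/2-124)^{62}$ such walks. The endpoint determines the set of rightward steps. So $|X|\ge(m/2-124)^{62}/62!>d^{61}$, a contradiction. ∎

**Lemma 4.** *Suppose all cells within distance four of $z$ are good. Let $v,v'$ be unit vectors of $\mathbb Z^2$ with $v'\ne-v$. Then some cell $z'$ within distance one of $z+v+v'$ satisfies*
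$$u(z')\ge c\lambda\min(u(z),K)-\nu.$$

*Proof.* Let $X$ consist of $\min(u(z),K)$ cluster sites of cell $z$. Let $V,V'$ be the sets of unit vectors projecting to $v,v'$. The sites of $X+V+V'$ are revealed and lie in cell $z+v+v'$. By Lemma 3, used twice, there are at least $cd^2|X|$ of them.

Apply Eq. (5) to the number of holes found in this cell, at the steps of each of the 13 cells within distance two of it. At least $c\lambda|X|-\nu$ holes are found there. Each is invaded in one of five cells. ∎

Given a target $z_0$ with $|z-z_0|\ge2$, we can choose $v,v'$ so that $z'$ is strictly closer to $z_0$. Iterating has two consequences in a region of good cells.

**(S1)** There is an absolute constant $\Lambda$ such that, for $\lambda\ge\Lambda$, a heavy cell yields a heavy cell within distance one of any target.

**(S2)** If $z_0$ is at bounded distance from $z$, then some $z^*$ within distance one of $z_0$ satisfies $\min(u(z),K)\le C(u(z^*)+\nu)$.

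### 5.3. Local estimates

In Sections 5.3 and 5.4 we assume $1\le\lambda\le\Lambda$. Each estimate at a cell $z$ involves only cells at bounded distance from it, which we call *nearby*. Fix an absolute constant $R\ge10$ larger than all these distances. Call $z$ *regular* if every cell within distance $R$ is good and not heavy, and put
$$U(z)=\nu+\sum_{|z'-z|\le R}u(z').$$
Regular cells are far enough from the origin for the conditioning to play no role. In this subsection $z$ is regular and $U=U(z)$.

Let $\rho(x)$ be the number of holes ever found in $B_5(x)$. Let $\rho_t$ count those found in $B_5(x_t)$ before step $t$, so that $1\le\rho_t\le\rho(x_t)$.

**Lemma 5.** $\sum_{t\in z}\rho(x_t)\le CU$.

*Proof.* Let $\xi^r_t$ count the pairs of distinct holes at distance at most $r$, one in $H_t$ and the other found no later. Let $\rho_t(s)$ count the earlier holes in $B_s(x_t)$. Set $\xi_t^r=0$ if $\rho_t(r+2)>dK$. This never happens in nearby cells, and it lets us take $L=L_r=Cd^2(\min(d^r,d^{61})+d^2)$. Only boundedly many values of $r$ will occur. Write $N_r(z)=\sum_{t\in z}\xi_t^r$, with $N_0=0$.

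Consider an earlier hole at distance $s$ from $x_t$. At most $s$ unit steps from $x_t$ lead towards it. The number of sites of $S_2(x_t)$ within distance $r$ of it is therefore $O(d)$ if $s\ge r-1$, is $O(1)$ if $s\ge r+1$, and is zero if $s>r+2$. Thus
$$E_t\xi_t^r\le C\big[1+\rho_t(r-2)+d^{-1}\rho_t(r)+d^{-2}\rho_t(r+2)\big].$$

If $x_t=c(h)$, every hole in $B_s(x_t)$ is within distance $s+1$ of $h$. Hence $\sum_{t\in z}\rho_t(s)\le u(z)+2\sum_{\rm nearby}N_{s+1}$. By Eq. (5),
$$N_r(z)\le C\sum_{\rm nearby}\big[u+N_{r-1}+d^{-1}N_{r+1}+d^{-2}N_{r+3}\big]+L_rd^3.$$

Start at $r=6$ and iterate this inequality $486$ times. Three kinds of terms result.

- The terms in $u$ total at most $CU$.
- A term reaching index $r$ has coefficient at most $C\min(1,d^{-2(r-6)/3})$. Since $\min(d^r,d^{61})\le d^{2r/3+61/3}$, the terms $L_rd^3$ total at most $Cd^{30}$.
- A remaining $N_r$ with $r\ge1$ has had its index raised at least $121$ times. Its coefficient is at most $Cd^{-121}$, while $N_r\le CK^2$.

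So $N_6\le CU$ in nearby cells. Finally, $\sum_{t\in z}\rho(x_t)\le u(z)+2\sum_{\rm nearby}N_6$. ∎

In the dynamic epidemic, call a hole *prompt* if it moves at the step at which it is found. Otherwise it is *delayed*, and it is *dormant* until it acquires positive contact. Let $J_t$ be the set of neighbors $y$ of $x_t$ such that, before step $t$, $y$ is outside $B_1(\mathcal C_{t-1})$ and $B_1(y)$ contains a dormant hole. Clearly $|J_t|\le2\rho_t$.

**Lemma 6.** *The steps $t\in z$ find $O(U/d^2)$ delayed holes.*

*Proof.* A hole of $H_t$ is delayed only if each of its intermediates is in $J_t$ or is adjacent to another hole of $H_t$. For two intermediates of the same hole, the latter events involve disjoint sets of sites, and each has probability at most $2dp$. So the expected number of delayed holes is at most
$$Cp\,(1+|J_t|)^2\le C\big(d^{-2}+d^{-1}|J_t|\big).\tag{7}$$
Lemma 5 and Eq. (5) give a first bound $O(U/d)$, valid also in nearby cells.

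Let $W_t$ count the holes which cease to be dormant at step $t$. Suppose $y\in J_t$ is adjacent to no hole of $H_t$. Then $B_1(y)$ contains such a hole: either $y$ was itself dormant, or its particle jumps onto a dormant hole, or all its dormant neighbors have already been filled. Each hole serves at most two sites $y$. Therefore
$$E_tW_t\ge\tfrac12(1-2dp)|J_t|\ge|J_t|/4.$$
The first bound gives $\sum_{t\in z}W_t=O(U/d)$. By Eq. (5), $\sum_{t\in z}|J_t|=O(U/d)$. Inserting this in Eq. (7) proves the lemma. ∎

**Lemma 7.** *For every $v$, the number of holes found at steps $t\in z$ and invaded in cell $z+v$ is $\lambda Q(v)u(z)+O(U/d)$.*

*Proof.* By Lemma 2, all but $O(d\rho_t)$ sites of $S_2(x_t)$ are fresh. A uniform element of $S_2(0)$ is within total variation distance $O(1/d)$ of a sum of two independent uniform unit vectors. In the static model the conditional mean at step $t$ is thus $\lambda P^2(v)+O(\rho_t/d)$.

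In the dynamic epidemic, all but $O(d\rho_t)$ sites of $S_2(x_t)$ are fresh and have two intermediates, neither of them in $J_t$. With probability $p(1-O(1/d))$, such a site is a hole and no other hole of $H_t$ is adjacent to its intermediates. It then moves to whichever intermediate is examined first, each with probability $1/2$.

So for each of the four unit vectors $v$, the mean number of prompt holes moving to cell $z+v$ is at least $\lambda P(v)-C\rho_t/d$. The four means sum to at most $\lambda$, so each equals $\lambda P(v)+O(\rho_t/d)$. Now apply Eq. (5) and Lemmas 5 and 6. ∎

### 5.4. Counting fresh sites

Let $\varphi\ge0$ be a finitely supported function on $\mathbb Z^2$, and write $\varphi(x)$ for $\varphi(\Pi x)$. Assume that all cells within distance five of its support are regular. Let $\omega(z)$ be the oscillation of $\varphi$ on $B_5(z)$, and put
$$\mathcal E=\sum_zU(z)\big(d^{-2}\varphi(z)+d^{-1}\omega(z)\big).$$

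**Lemma 8.** *We have $p\sum_t|F_t|\varphi(x_t)\ge\mu\sum_zu(z)\varphi(z)-C\mathcal E$, where*
$$\mu=\lambda\Big(1-\frac{2\lambda+\lambda^2/2}{d}\Big)\ \ \text{(dynamic)},\qquad \mu=\lambda\Big(1-\frac2d\Big)\ \ \text{(static)}.$$

*Proof for the static model.* Each earlier cluster site at distance two from $x_t$ contributes at most $2$ to $k(x_t,\mathcal C_{t-1})$. One of them is the parent of $x_t$, the site at which it was found. Each of the others forms with $x_t$ a pair of holes at distance two, neither of which is the parent of the other.

Step $t$ creates on average $O(\rho_t/d)$ such pairs, since two distinct sites have $O(d)$ common second neighbors. By Eq. (5) and Lemma 5, $\sum_{t\in z}k(x_t,\mathcal C_{t-1})\le2u(z)+O(U/d)$. Lemma 2 completes the proof.

*Proof for the dynamic epidemic.* If $h\in H_t$ is prompt, call $c(h)$ a *prompt site*, born at step $t$ with parent $x_t$. Order the prompt sites by birth, breaking ties arbitrarily. For a prompt site $y$, let $Y_y$ be the set of earlier ones, and put $k(y)=k(y,Y_y)$.

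Let $m_t$ count the prompt sites adjacent to $x_t$ and born before step $t$. Let $\Theta_t$ count the pairs $(y,y')$ of prompt sites such that $y$ is born at step $t$, $y'\notin B_1(x_t)$ is born earlier, and $|y-y'|\le2$.

For $y$ born at step $t$, the site $x_t$ contributes at most one to $k(y)$. Each earlier prompt site adjacent to $x_t$ contributes at most one more. Any other prompt site within distance two of $y$ contributes at most two. Hence
$$\sum_{y\text{ born at }t}k(y)\le|H_t|(1+m_t)+\binom{|H_t|}2+2\Theta_t.\tag{8}$$

In a pair counted by $\Theta_t$, the site $y'$ is within distance three of $x_t$, and $y$ is one of at most three neighbors of $x_t$ in its direction. A given neighbor is born at step $t$ with probability at most $2dp$. So $E_t\Theta_t\le C\rho_t/d$, and $\sum_{t\in z}\Theta_t=O(U/d)$.

Next we bound $\sum_{t\in z}m_t$. The steps at which $x_t$ is not a prompt site contribute $2d\cdot O(U/d^2)$, by Lemma 6. Suppose $x_t$ is a prompt site, and let $y'$ be counted by $m_t$. Either $y'$ is the parent of $x_t$, or the two are adjacent prompt sites neither of which is the parent of the other. In the second case, parity shows that they were born at different steps and that the earlier one is at distance two from the parent of the later one. The pair is then counted by some $\Theta_s$. Thus $\sum_{t\in z}m_t\le u(z)+O(U/d)$.

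The first two terms on the right of Eq. (8) have conditional mean at most $\lambda(1+m_t)+\lambda^2/2$. By Eq. (5),
$$\sum_{t\in z}\ \sum_{y\text{ born at }t}k(y)\le(2\lambda+\lambda^2/2)\,u(z)+O(U/d).\tag{9}$$

The sets $G(y)=S_2(y)\setminus B_2(Y_y)$ are disjoint, and Lemma 2 gives $|G(y)|\ge2d^2-2dk(y)-6\rho(y)$. Every site of $G(y)$ is revealed at some step. This is the step that invades $y$, except for at most $Cd\rho(y)$ sites which are within distance two of another cluster site. Consequently
$$\sum_t|F_t|\varphi(x_t)\ge\sum_{y\text{ prompt}}\Big[\big(2d^2-2dk(y)-6\rho(y)\big)\varphi(y)-Cd\rho(y)\,\omega(\Pi y)\Big].$$

Multiply by $p$. The terms in $\rho$ are $O(\mathcal E)$ by Lemma 5. The term $2d^2$ gives $\lambda\sum u\varphi-O(\mathcal E)$ by Lemma 6. In the term containing $k(y)$, bound $\varphi(y)$ by $\varphi+\omega$ at the cell of the parent, and use Eq. (9) with $2dp=\lambda/d$. ∎

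We now sum $\varphi$ over the cluster, grouping holes by the cell in which the step that found them took place. Lemma 7 gives
$$\sum u\varphi=\sum_t|H_t|\varphi(x_t)+\lambda\sum u\,(Q\varphi-\varphi)+O(\mathcal E).$$
By Eq. (5), $|H_t|$ may be replaced by $p|F_t|$. Lemma 8 then yields the main inequality
$$(\mu-1)\sum u\varphi+\lambda\sum u\,(Q\varphi-\varphi)\le C\mathcal E.\tag{10}$$

### 5.5. End of the proof

Assume that $1/p\le2d^2-5d-A$ in the dynamic case, or $1/p\le2d^2-4d-A$ in the static case.

**Lemma 9.** *Let $A$, and then $d$, be large, and suppose the growth stops. If $\zeta$ is at $\ell^\infty$ distance exactly $d$ from the set of heavy cells, then some cell within $\ell^\infty$ distance $3d$ of $\zeta$ is not good.*

*Proof.* Suppose all these cells are good. If $\lambda\ge\Lambda$, then (S1) gives a heavy cell within distance one of $\zeta$, a contradiction. So let $\lambda\le\Lambda$. For large $d$, $\mu$ increases with $\lambda$ on $[1,\Lambda]$, and the hypothesis on $p$ gives
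$$\mu\ge1+(A/2-C)d^{-2}.$$

Put $\ell=d-2R$, $s=\sin(\pi/2\ell)$ and $I=\{z:\|z-\zeta\|_\infty<\ell\}$. All cells within distance five of $I$ are regular. Let $g(j)=\cos(\pi j/2\ell)$ for $|j|<\ell$, and $g(j)=0$ otherwise. With $g_i=g(z_i-\zeta_i)$, define
$$\varphi=g_1^2g_2^2,\qquad\eta=s^2(g_1^2+g_2^2)\,\mathbf 1_I.$$

For $|j|<\ell$, the second difference of $g^2$ equals $2s^2(1-2g^2)$. The walk $P$ moves along each axis with probability at least $1/3$. Hence $P\varphi\ge(1-2s^2)\varphi+\eta/3$ everywhere. Applying this once or twice gives
$$Q\varphi-\varphi\ge\eta/4-4s^2\varphi.$$

The function $g$ has Lipschitz constant $O(s)$, and $g\ge s$ on its support. So if $z^*\in I$ and $z$ is at bounded distance from $z^*$, then
$$\varphi(z)\le C\varphi(z^*),\qquad\omega(z)\le C\sqrt{\varphi(z^*)\eta(z^*)}.$$
By (S2), each $u(z')$ appearing in $\mathcal E$ is at most $C(u(z^*)+\nu)$ for some $z^*\in I$ at bounded distance from $z'$. Each $z^*$ is used boundedly often. Thus
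$$\mathcal E\le C\sum_I(u+\nu)\big(d^{-2}\varphi+d^{-1}\sqrt{\varphi\eta}\,\big).$$

By the inequality of arithmetic and geometric means, the right side of Eq. (10) is at most
$$\tfrac14\sum u\eta+Cd^{-2}\sum u\varphi+C\nu d^2 .$$
The term in $\eta$ is absorbed by the left side. Since $s^2\le Cd^{-2}$, we obtain $(A/2-C)\sum u\varphi\le C\nu d^4$, with $C$ independent of $A$. For large $A$ this gives $\sum u\varphi\le Cd^{44}$.

However, there is a heavy cell at bounded distance from $I$. By (S2), some $z^*\in I$ has $u(z^*)\ge cK$. Then $\sum u\varphi\ge cKs^4\ge cd^{56}$, a contradiction. ∎

We finish with a Peierls argument. If the growth stops, the set of heavy cells is finite and comes within distance two of the origin. The cells at $\ell^\infty$ distance exactly $d$ from this set separate the origin from infinity. They therefore contain a circuit around the origin, with diagonal steps allowed.

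Tile the plane by $d\times d$ blocks. The circuit meets a connected set of some number $n\ge1$ of blocks, and there are at most $C^n$ possibilities for this set. At least $n/49$ of these blocks have pairwise disjoint $3d$-neighborhoods. By Lemma 9, each such neighborhood contains a cell that is not good. Eq. (6) gives
$$\Pr(\text{the growth stops})\le\sum_{n\ge1}C^n\big(Cd^2e^{-d}\big)^{n/49}<1$$
for large $d$. The conditioning event has positive probability, so the proof of the Theorem is complete. ∎

## 6. Conclusion

The number of second neighbors governs the dynamic epidemic because the growth continues until it has used every vacancy within distance two. On the Cayley tree this makes the substitution of $q_2$ for $q$ exact. On $\mathbb Z^d$ the second neighborhoods of the cluster sites overlap, and they overlap more than in the static model. In high dimension the inverse threshold is $q_2-\frac52q+O(1)$, against $q_2-2q+O(1)$ in the static case.

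We have not computed $d_0$, and our argument makes it very large. For $d=2,3$ we prove only the bounds of the Proposition. The simulated thresholds quoted in [2] correspond to the values $4.3$ and $3.7$ for $1/p_c-(2d^2-5d)$. For the depinning variant we prove only a lower bound on the threshold. This suffices to refute the conjecture, but a matching upper bound remains open.

| Model or formula on $\mathbb Z^d$ | $1/p_c$ as $d\to\infty$ | Ref. |
|---|---|---|
| static, nearest neighbors | $2d-\frac52+O(1/d)$ | [11] |
| $GM$ formula at $q_2$ | $\sim2d^{1.88}$ | [2] |
| static, second neighbors | $2d^2-4d+O(1)$ | Theorem (b) |
| dynamic epidemic | $2d^2-5d+O(1)$ | Theorem (a) |
| depinning variant | $\le2d^2-(4+2/e)d+O(1)$ | Theorem (c) |

**Table I** — Inverse site thresholds in high dimension. The second row is the conjectured formula. The other rows are theorems.
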